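\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin=1in]{geometry}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\Opt}{\textsf{Opt}}
\newcommand{\MaxPartCSP}{\textsc{Max PartCSP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\boxfig}[3]{\begin{figure}[ht]\centering
  \fbox{\parbox{0.94\textwidth}{#1}}\caption{#2}\label{#3}\end{figure}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Proof of the Characterization of\\
Approximation Resistance for Even $k$-Partite CSPs}
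\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Austrin and Khot determined, under the Unique Games Conjecture, which even
predicates are approximation resistant on $k$-partite instances. We give a
short, self-contained proof of their theorem. The hardness argument takes
place on finite probability spaces and needs neither Gaussians nor the
invariance principle. The algorithm multiplies independent hyperplane
roundings, and its success probability is computed exactly.
\end{abstract}

\section{Introduction}

A predicate $P:\bits^k\to\{0,1\}$ defines a constraint satisfaction problem
(CSP): given a list of constraints, each applying $P$ to $k$ literals, satisfy
as many as possible. A random assignment satisfies a fraction
$p=|P^{-1}(1)|/2^k$ in expectation. The problem is \emph{approximation
resistant} if achieving ratio $p+\epsilon$ is \NP-hard for every $\epsilon>0$.

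Semidefinite programming (SDP) beats the random assignment when $k=2$
\cite{GW95}, whereas H{\aa}stad \cite{Has01} found resistant predicates with
$k=3$. Much more is known under Khot's Unique Games Conjecture (UGC)
\cite{Kho02}. Austrin and Mossel \cite{AM09} showed that it is enough for $P$
to support an unbiased pairwise independent distribution, and Raghavendra
\cite{Rag08} showed that resistance is equivalent to an SDP integrality gap.

Austrin and Khot \cite{AK13} found an explicit necessary and sufficient
condition in the following setting. The predicate is \emph{even}, meaning
$P(-x)=P(x)$. The variables are split into $k$ layers, and the $i$th literal of
every constraint is taken from layer $i$. This problem is called
$\MaxPartCSP(P)$. Khot, Tulsiani and Worah \cite{KTW14} later removed both
restrictions by a considerably longer argument, based on a zero-sum game and on
integrality gaps. Both proofs of hardness rest on the invariance principle
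\cite{MOO10,Mos10}, the second by way of Raghavendra's theorem.

\subsection{Our Contribution}

We give a simpler proof of the Austrin--Khot theorem. Throughout, $P$ is even
and non-constant. Write $\chi_S(x)=\prod_{i\in S}x_i$ and
\[
P=p+\sum_{S\in\cS}\hat P(S)\chi_S,\qquad
\cS=\{S\subseteq[k]: S\neq\emptyset,\ \hat P(S)\ne0\}.
\]
A multigraph has no loops, and it is \emph{odd} if all its degrees are odd. For
a symmetric $k\times k$ matrix $\rho$ and a multigraph $G$ with
$V(G)\subseteq[k]$, put $\rho(G)=\prod_{ij\in E(G)}\rho_{ij}$, counting edges
with multiplicity. Let $\cG_m$ be the set of odd multigraphs $G$ with
$V(G)\in\cS$ and at most $m$ edges.

\begin{definition}[\cite{AK13}]
A matrix $\rho$ is \emph{$P$-supported} if $\rho_{ij}=\E_{x\sim\mu}[x_ix_j]$
for some distribution $\mu$ on $P^{-1}(1)$. A distribution $\Lambda$ on such
matrices is \emph{$m$-vanishing} if $\E_{\rho\sim\Lambda}[\rho(G)]=0$ for all
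$G\in\cG_m$.
\end{definition}

\begin{theorem}[\cite{AK13}]\label{thm:main}
Under the UGC, $\MaxPartCSP(P)$ is approximation resistant exactly when
$m$-vanishing distributions exist for all positive integers $m$.
\end{theorem}

We prove the two directions in the following form, where $\Opt$ is the largest
fraction of constraints that can be satisfied simultaneously.

\begin{theorem}\label{thm:precise}\leavevmode
\begin{enumerate}
\item[(a)] If for some $m$ there is no $m$-vanishing distribution, then a
randomized polynomial time algorithm approximates $\MaxPartCSP(P)$ within a
constant ratio larger than $p$.
\item[(b)] Assume the UGC, and let $0<\epsilon<1/2$. If there is an
$m$-vanishing distribution for $m=k^2\lceil\epsilon^{-4}\rceil$, then it is
\NP-hard to distinguish $\Opt\ge1-O_k(\epsilon)$ from $\Opt\le p+O_k(\epsilon)$.
\end{enumerate}
\end{theorem}

Letting $\epsilon\to0$ in (b) gives resistance, and (a) is the converse in the
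same sense as in \cite{AK13}. Part (b) also says a little more than the
original argument, in which $m$ grows with the alphabet of the unique game.

\subsection{Proof Ideas}

\paragraph{Algorithm.}
If there is no $m$-vanishing distribution, some linear combination of the
monomials $\rho(G)$ is positive on all $P$-supported matrices. Austrin and Khot
realize $\rho(G)$ by products of Gaussians, which must then be truncated,
rescaled and converted to bits. We multiply the \emph{signs} of the Gaussians.
This produces bits and realizes exactly the monomial $\theta(G)$, where
$\theta_{ij}=\frac2\pi\arcsin\rho_{ij}$. Since the sine is an odd function,
these monomials serve equally well.

\paragraph{Hardness.}
The dictatorship test picks a distribution $\mu$ according to $\Lambda$ and
samples the coordinates of its $k$ queries from $\mu$. For $S\in\cS$ we must
show that the expected product $\Phi_S(\mu)$ of the answers in $S$ is small on
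average over $\mu$. The original proof evaluates $\Phi_S(\mu)$ by passing to
Gaussian space and expanding in perfect matchings. We never evaluate it.

Negate each of the $k$ bits of $\mu$ according to a random sign, obtaining a
distribution $\nu$. This multiplies $\Phi_S$ by the product $\sigma$ of the
signs in $S$. Now estimate the correlations of $\nu$ on $S$ by tossing at most
$m$ coins. The $m$-vanishing condition implies that the tosses are
\emph{independent} of $\sigma$. So there is a distribution $\nu'$, independent
of $\sigma$, with nearly the same correlations on $S$ as $\nu$. Replacing $\nu$
by $\nu'$ one coordinate at a time hardly changes $\Phi_S$, and therefore
\[
\E[\Phi_S(\mu)]=\E[\sigma\,\Phi_S(\nu)]\approx\E[\sigma\,\Phi_S(\nu')]=0 .
\]

\subsection{Discussion}

\paragraph{On what is assumed.}
Apart from the UGC, we use Parseval's identity, basic convexity in finite
dimensions, the solvability of SDPs, and the hyperplane rounding
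identity~\eqref{eq:hyperplane}. The only hypercontractive estimate needed is
Bonami's fourth moment lemma, whose short proof is included. A proof of the UGC
was released in 2026 \cite{Ope26}. With it the hypothesis can be dropped, but
nothing below depends on that work.

\paragraph{On the origin of the ingredients.}
The separating hyperplane, the use of one random vector per edge, the random
signs on layers, and the test itself (up to the form of the noise) come from
\cite{AK13}. Undoing the arcsine with the sine series goes back to Grothendieck
\cite{Gro53}. Potechin \cite{Pot19} also builds monomials in the correlations
from combinations of roundings.

Khot, Tulsiani and Worah \cite{KTW14} observed that the Austrin--Khot condition
can be restated as an exact sign symmetry of one measure, and
Lemma~\ref{lem:hide} is a finite counterpart of this observation. Its coin
tossing is the device in Bernstein's proof of the Weierstrass theorem
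\cite{Ber12}; see \cite{KV17,VKVK19} for related results on distributions with
matching moments. Lemma~\ref{lem:replace} is Lindeberg's replacement method,
which also underlies \cite{MOO10,Mos10}. O'Donnell and Wright \cite{OW12} and
Chan \cite{Cha16} applied it directly to discrete distributions with equal
second moments. The reduction follows \cite{KKMO07}, with the Fourier decoding
of \cite{Has01}. Our contribution is to combine these tools so that the
Gaussian analysis of the test and the truncation in the algorithm both
disappear.

\subsection{Outline}

Section~\ref{sec:notation} contains the preliminaries, and
Section~\ref{sec:vanishing} the coin tossing lemma. Parts (a) and (b) of
Theorem~\ref{thm:precise} are proved in Sections~\ref{sec:algorithm}
and~\ref{sec:hardness}.

\section{Notation and definitions}\label{sec:notation}

Let $\Delta$ be the compact set of distributions $\mu$ on $\bits^k$ with
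$\mu(x)=\mu(-x)$, and let $\Delta_P$ consist of those supported on $P^{-1}(1)$.
Write $\mu[T]=\E_{x\sim\mu}[\chi_T(x)]$ and
$\rho^\mu_{ij}=\E_{x\sim\mu}[x_ix_j]$. For $\mu\in\Delta$ we have $\mu[T]=0$
whenever $|T|$ is odd. For $S\subseteq[k]$ put
\[
\dist_S(\nu,\nu')=\sum_{e\in\binom S2}\bigl|\rho^\nu_e-\rho^{\nu'}_e\bigr| .
\]

Since $P$ is even, symmetrizing shows that the $P$-supported matrices are the
$\rho^\mu$ with $\mu\in\Delta_P$. The set
\[
K_m=\operatorname{conv}\bigl\{(\rho^\mu(G))_{G\in\cG_m}:\mu\in\Delta_P\bigr\}
\]
is the convex hull of a compact subset of a finite-dimensional space, so it is
compact. Hence an $m$-vanishing distribution exists if and only if $0\in K_m$.
In that case we may take $\Lambda$ to have finite support, and we regard it as
a distribution on $\Delta_P$.

\subsection{Partite Max-CSP and its SDP relaxation}

The SDP assigns a unit vector to each variable, and the opposite vector to its
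negation. To each constraint $C$ it assigns some $\mu_C\in\Delta$, and it
requires $\rho^{\mu_C}$ to be the Gram matrix of the vectors of the $k$
literals of $C$. It maximizes the average over $C$ of
$\E_{x\sim\mu_C}[P(x)]$.

An assignment gives a one-dimensional solution of the same value: let $\mu_C$
be uniform on $\pm z$, where $z$ lists the values of the literals of $C$. So
the SDP value is at least $\Opt$. As is customary, we ignore the arbitrarily
small errors caused by finite precision in solving and rounding the SDP.

\subsection{The Unique Games Conjecture}

A \emph{unique game} is a bipartite multigraph $(U,V,E)$ with a permutation
$\pi_e$ of $[L]$ on each edge. A labeling $\lambda:U\cup V\to[L]$ satisfies
$e=(u,v)$ if $\lambda(v)=\pi_e(\lambda(u))$. The \emph{value} of the game is the
largest fraction of edges satisfied by a labeling.

\begin{conjecture}[\cite{Kho02}]
For each $\gamma>0$ there is an $L$ for which it is \NP-hard to tell unique
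games of value at least $1-\gamma$ from those of value at most $\gamma$.
\end{conjecture}

\subsection{Analytic Tools}

Expand $h:\bits^L\to\R$ as $\sum_T\hat h(T)\chi_T$. Expectations of such
functions are over uniform inputs unless stated otherwise. We call $h$
\emph{odd} if $h(-x)=-h(x)$. Define
\[
D_jh=\sum_{T\ni j}\hat h(T)\chi_{T\setminus\{j\}},\qquad
W_j(h)=\sum_{T\ni j}\frac{\hat h(T)^2}{|T|},\qquad
\tau(h)=\max_jW_j(h).
\]
Thus $D_jh$ is half the difference between the values of $h$ at $x_j=1$ and at
$x_j=-1$. If $|h|\le1$, then $|D_jh|\le1$, and
$\sum_jW_j(h)\le\sum_T\hat h(T)^2\le1$ by Parseval.

The next lemma is due to Bonami \cite{Bon70}. We recall the standard proof
(see \cite[Section 9.1]{OD14}).

\begin{lemma}\label{lem:bonami}
If $h$ has degree at most $d$, then $\E[h^4]\le9^d\,\E[h^2]^2$.
\end{lemma}

\begin{proof}
Use induction on $L$, the case of constant $h$ being clear. Write $h=a+x_Lb$,
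where $a,b$ do not depend on $x_L$ and have degrees at most $d$ and $d-1$. With
$\alpha=\E[a^2]$ and $\beta=\E[b^2]$, Cauchy--Schwarz and the inductive
hypothesis give
\[
\E[h^4]=\E[a^4]+6\E[a^2b^2]+\E[b^4]
\le9^d\alpha^2+6\cdot3^{2d-1}\alpha\beta+9^{d-1}\beta^2
\le9^d(\alpha+\beta)^2.\qedhere
\]
\end{proof}

For $0<\epsilon<1/2$, let $N_\epsilon h(x)$ be the expected value of $h$ after
each bit of $x$ is flipped independently with probability $\epsilon$. This
operation multiplies $\hat h(T)$ by $(1-2\epsilon)^{|T|}$, and it preserves
oddness and the bound $|h|\le1$.

\begin{lemma}\label{lem:noise}
There is a constant $B_\epsilon$ such that for all $L$ and all
$h:\bits^L\to[-1,1]$, the function $f=N_\epsilon h$ satisfies
\[
\sum_j\E[(D_jf)^2]\le\frac1\epsilon
\qquad\text{and}\qquad
\sum_j\E[(D_jf)^4]\le4\epsilon+B_\epsilon\,\tau(h).
\]
\end{lemma}

\begin{proof}
Let $r=1-2\epsilon$. Since $tr^t\le1+r+\dots+r^{t-1}\le1/\epsilon$, we have
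$tr^{2t}\le r^t/\epsilon$. The first sum equals
$\sum_T|T|r^{2|T|}\hat h(T)^2$, so it is at most $1/\epsilon$.

Choose $d$ with $r^d\le\epsilon^2$, and split $D_jf=a_j+b_j$ according to
whether $|T|\le d$ or $|T|>d$. The same computation gives
$\sum_j\E[b_j^2]\le r^d/\epsilon\le\epsilon$, and also
$\E[a_j^2]\le d\,W_j(h)$. At every point $|D_jf|$ is at most $1$ and at most
$2\max(|a_j|,|b_j|)$, so $(D_jf)^4\le16a_j^4+4b_j^2$. By
Lemma~\ref{lem:bonami}, the second sum is at most
$16\cdot9^dd^2\sum_jW_j(h)^2+4\epsilon$. Finally,
$\sum_jW_j(h)^2\le\tau(h)$.
\end{proof}

\section{Sign Changes of $m$-vanishing Distributions}\label{sec:vanishing}

The following lemma is the only place where the hardness proof uses the
vanishing condition.

\begin{lemma}\label{lem:hide}
Let $\ell$ be a positive integer, let $\Lambda$ be $k^2\ell$-vanishing with
finite support, and let $S\in\cS$. Draw $\mu\sim\Lambda$ and, independently, a
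uniform $b\in\bits^k$. Let $\sigma=\chi_S(b)$, and let $\nu\in\Delta$ be the
law of $(b_1x_1,\dots,b_kx_k)$ for $x\sim\mu$. Then, using additional
randomness, one can define a random $\nu'\in\Delta$ that is independent of
$\sigma$ and satisfies
\[
\E[\dist_S(\nu,\nu')]\le k^2/\sqrt\ell .
\]
\end{lemma}

\begin{proof}
Let $G$ be any multigraph on $S$ with at most $k^2\ell$ edges, possibly with
isolated vertices. As $\rho^\nu_{ij}=b_ib_j\rho^\mu_{ij}$,
\begin{equation}\label{eq:moments}
\E[\sigma\,\rho^\nu(G)]
=\E_\mu[\rho^\mu(G)]\cdot\E_b\Bigl[\prod_{i\in S}b_i^{1+\deg_G(i)}\Bigr]=0 .
\end{equation}
Indeed, the first factor is zero if $G$ is odd, and the second is zero if it is
not.

Given $\mu$ and $b$, toss independent coins $Y_{e,t}\in\bits$ with mean
$\rho^\nu_e$, for $e\in\binom S2$ and $t\in[\ell]$. For each outcome $y$,
\[
\Pr[Y=y\mid\mu,b]=\prod_{e,t}\frac{1+y_{e,t}\,\rho^\nu_e}{2}
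\]
is a fixed linear combination of monomials $\rho^\nu(G)$ of the kind in
\eqref{eq:moments}. So $\E[\sigma\mathbf 1_{Y=y}]=0$ for every $y$, which says
that $Y$ is independent of $\sigma$.

Put $\bar Y_e=\frac1\ell\sum_tY_{e,t}$. Among the finitely many possible values
of $\nu$, let $\nu'$ minimize $\sum_e|\rho^{\nu'}_e-\bar Y_e|$, with ties broken
by a fixed order. Then $\nu'$ is a function of $Y$, hence independent of
$\sigma$. By the triangle inequality and minimality,
$\dist_S(\nu,\nu')\le2\sum_e|\rho^\nu_e-\bar Y_e|$. Given $\nu$, each
$\bar Y_e$ has mean $\rho^\nu_e$ and variance at most $1/\ell$, so the expected
distance is at most $2\binom k2/\sqrt\ell$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We now prove Theorem~\ref{thm:precise}(a), so suppose that $0\notin K_m$. Set
$\theta^\mu_{ij}=\frac2\pi\arcsin\rho^\mu_{ij}$.

\subsection{Rounding Monomials}

For unit vectors $\mathbf v,\mathbf w$ and a standard Gaussian vector
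$\mathbf g$, the hyperplane rounding identity \cite{GW95} states that
\begin{equation}\label{eq:hyperplane}
\E[\sign\ip{\mathbf g,\mathbf v}\,\sign\ip{\mathbf g,\mathbf w}]
=\tfrac2\pi\arcsin\ip{\mathbf v,\mathbf w}.
\end{equation}

\begin{lemma}\label{lem:round}
Fix an odd multigraph $H$ with vertex set $S\in\cS$, and a sign $\sigma$. Any
SDP solution can be rounded in randomized polynomial time so that each
constraint $C$ is satisfied with probability exactly
$p+\sigma\hat P(S)\,\theta^{\mu_C}(H)$.
\end{lemma}

\begin{proof}
Choose $s\in\bits^k$ uniformly subject to $\chi_S(s)=\sigma$, and choose an
independent standard Gaussian vector $\mathbf g_e$ for each edge $e$ of $H$. A
variable in layer $i$ with vector $\mathbf v$ receives the value
\[
s_i\prod_{e\ni i}\sign\ip{\mathbf g_e,\mathbf v},
\]
where the product is empty if $i\notin S$. For $i\in S$ the number of factors
is odd, so the same formula almost surely gives the value of a negated literal
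in terms of its own vector.

Let $z\in\bits^k$ list the values of the literals of $C$. Averaging over $s$
gives $\E[\chi_T(z)]=0$ for $T\notin\{\emptyset,S\}$. Grouping the factors of
$\chi_S(z)$ by edges and applying \eqref{eq:hyperplane} gives
$\E[\chi_S(z)]=\sigma\,\theta^{\mu_C}(H)$. Substitute these into the expansion
of $P$.
\end{proof}

\subsection{Setup for the Algorithm}

Separating $0$ from $K_m$, we obtain a linear combination of the $\rho^\mu(G)$,
$G\in\cG_m$, that is bounded below by a positive constant on $\Delta_P$. Write
$\rho^\mu_{ij}=\sin(\frac\pi2\theta^\mu_{ij})$ and replace the sine by one of
its Taylor polynomials. These converge uniformly on $[-\frac\pi2,\frac\pi2]$,
so positivity survives if the degree is large enough. They contain only odd
powers, so expanding replaces each edge of $G$ by an odd number of parallel
edges, and the graph stays odd. We obtain a finite sum
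\[
Q(\mu)=\sum_Ha_H\,\theta^\mu(H),
\]
over odd multigraphs $H$ with $V(H)\in\cS$, that is positive on $\Delta_P$.
Scale it so that the numbers $q_H=a_H/\hat P(V(H))$ satisfy $\sum_H|q_H|=1$.

Let $2\delta>0$ be the minimum of $Q$ on $\Delta_P$. The compact set
$\{\mu\in\Delta:Q(\mu)\le\delta\}$ misses $\Delta_P$, so on this set
$1-\E_\mu[P]$ is bounded away from zero. Since $Q$ is bounded, there is a
constant $R\ge\delta$ with
\begin{equation}\label{eq:robust}
Q(\mu)\ge\delta-R\,\bigl(1-\E_\mu[P]\bigr)\qquad\text{for all }\mu\in\Delta .
\end{equation}

\subsection{The Rounding Algorithm}

Solve the SDP, pick $H$ with probability $|q_H|$, and apply
Lemma~\ref{lem:round} with $\sigma=\sign(q_H)$. A constraint $C$ is then
satisfied with probability $p+Q(\mu_C)$. Averaging \eqref{eq:robust} over the
constraints shows that the expected value is at least $p+\delta-R(1-\Opt)$.

Let $\eta=\delta/(2R)$. If $\Opt\ge1-\eta$, this value is at least
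$p+\delta/2$. Otherwise a random assignment has ratio at least $p/(1-\eta)$.
Returning the better of the two assignments proves
Theorem~\ref{thm:precise}(a).\qed

\section{Hardness}\label{sec:hardness}

It remains to prove Theorem~\ref{thm:precise}(b). Fix $\epsilon$, let
$\ell=\lceil\epsilon^{-4}\rceil$, and let $\Lambda$ be a finitely supported
$k^2\ell$-vanishing distribution. We extend $P$ multilinearly to $[-1,1]^k$.

\subsection{Dictatorship Test}

The test is given in Figure~\ref{fig:test}.

\boxfig{
\begin{enumerate}
\item Draw $\mu\sim\Lambda$.
\item Draw a $k\times L$ matrix $X$ whose columns are independent samples
from $\mu$.
\item Flip each entry of $X$ independently with probability $\epsilon$. The
queries are the resulting rows $Z_1,\dots,Z_k$.
\end{enumerate}}{The queries of the test.}{fig:test}

\begin{theorem}\label{thm:test}
Let $h_1,\dots,h_k:\bits^L\to[-1,1]$ be odd, and let
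$\mathrm{acc}=\E[P(h_1(Z_1),\dots,h_k(Z_k))]$.
\begin{description}
\item[(Yes)] If for some $j$ we have $h_i(x)=x_j$ for all $i$, then
$\mathrm{acc}\ge1-k\epsilon$.
\item[(No)] In all cases,
$\mathrm{acc}\le p+O_k(\epsilon)+O_k(B_\epsilon)\sum_i\tau(h_i)$.
\end{description}
\end{theorem}

Put $f_i=N_\epsilon h_i$. For $\nu\in\Delta$ define
\[
\Phi_S(\nu)=\E\Bigl[\prod_{i\in S}f_i(X_i)\Bigr],
\]
where $X_1,\dots,X_k$ are the rows of a matrix with $L$ independent columns
drawn from $\nu$. We first show that $\Phi_S(\nu)$ depends on little besides
the correlations of $\nu$ on $S$.

\begin{lemma}\label{lem:replace}
For all $\nu,\nu'\in\Delta$,
\[
|\Phi_S(\nu)-\Phi_S(\nu')|\le\frac{\dist_S(\nu,\nu')}{\epsilon}
+2^{k+1}\sum_{i=1}^k\bigl(4\epsilon+B_\epsilon\tau(h_i)\bigr).
\]
\end{lemma}

\begin{proof}
Change the laws of the columns from $\nu$ to $\nu'$ one at a time. At step $j$,
call the $j$th column $x$ and write $f_i(X_i)=\alpha_i+x_i\beta_i$ with
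$\beta_i=D_jf_i(X_i)$. The numbers $\alpha_i,\beta_i$ lie in $[-1,1]$ and
depend only on the other columns. Expanding the product shows that this step
changes the expectation by
\[
\sum_{T\subseteq S}\bigl(\nu'[T]-\nu[T]\bigr)\,
\E\Bigl[\prod_{i\in T}\beta_i\prod_{i\in S\setminus T}\alpha_i\Bigr].
\]
Terms with $T=\emptyset$ or $|T|$ odd are zero. A term with $T=\{i,i'\}$ has
absolute value at most
$|\rho^\nu_T-\rho^{\nu'}_T|\cdot\frac12\E[\beta_i^2+\beta_{i'}^2]$. A term with
$|T|\ge4$ has absolute value at most
$2\E[\max_i\beta_i^4]\le2\sum_i\E[\beta_i^4]$, and there are at most $2^k$ such
terms.

The columns are independent and have unbiased entries, so at every step each
row $X_i$ is uniform. Thus the moments of $\beta_i$ are those of $D_jf_i$ on a
uniform input. Sum over $j$ and apply Lemma~\ref{lem:noise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
In the Yes case, column $j$ of $X$ satisfies $P$, and it is altered with
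probability at most $k\epsilon$.

For the No case, the rows receive independent noise, so
\[
\mathrm{acc}=p+\sum_{S\in\cS}\hat P(S)\E_{\mu\sim\Lambda}[\Phi_S(\mu)].
\]
Fix $S\in\cS$ and take $\sigma,\nu,\nu'$ from Lemma~\ref{lem:hide}. Passing
from $\mu$ to $\nu$ multiplies row $i$ by $b_i$. Since each $f_i$ is odd,
$\Phi_S(\mu)=\sigma\,\Phi_S(\nu)$. By independence,
$\E[\sigma\,\Phi_S(\nu')]=0$. Hence Lemmas~\ref{lem:replace} and~\ref{lem:hide}
give
\[
\bigl|\E[\Phi_S(\mu)]\bigr|
=\bigl|\E\bigl[\sigma\,(\Phi_S(\nu)-\Phi_S(\nu'))\bigr]\bigr|
\le\frac{k^2}{\epsilon\sqrt\ell}
+2^{k+1}\sum_{i=1}^k\bigl(4\epsilon+B_\epsilon\tau(h_i)\bigr).
\]
The first term is at most $k^2\epsilon$. Now sum over $S$, using
$|\hat P(S)|\le1$.
\end{proof}

\subsection{Hardness Reduction}

Choose $\gamma>0$ with $\gamma\le\epsilon$ and $\gamma B_\epsilon\le\epsilon$,
and take a unique game with the corresponding alphabet $[L]$. For each
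$v\in V$, layer $i$ of our instance has one variable for each pair $\{x,-x\}$
in $\bits^L$. We denote its two literals by $g_{i,v}(x)$ and $g_{i,v}(-x)$. An
assignment is thus a family of odd functions $g_{i,v}:\bits^L\to\bits$.

For an edge $e$, write $v(e)$ for its endpoint in $V$, and define $x^e$ by
$x^e_{\pi_e(j)}=x_j$. The constraints are generated as in
Figure~\ref{fig:verifier}. They are $k$-partite, and each $e_i$ is uniformly
distributed in $E$.

\boxfig{
\begin{enumerate}
\item Draw $u\in U$ with probability proportional to its degree, and draw $k$
independent uniform edges $e_1,\dots,e_k$ at $u$.
\item Draw $Z_1,\dots,Z_k$ as in Figure~\ref{fig:test}.
\item Output the constraint
$P\bigl(g_{1,v(e_1)}(Z_1^{e_1}),\dots,g_{k,v(e_k)}(Z_k^{e_k})\bigr)$.
\end{enumerate}}{A random constraint of the instance.}{fig:verifier}

The law of $Z$ is a fixed distribution on a set of constant size, so a rational
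approximation to it can be built into the reduction. There are
$M\le|E|^k2^{kL}$ possible constraints. Listing a constraint of probability $w$
exactly $\lfloor wM/\epsilon\rfloor$ times gives an unweighted instance in
polynomial time. These two steps change the value of any assignment by only
$O(\epsilon)$, so it suffices to analyze the distribution in
Figure~\ref{fig:verifier}.

\subsubsection{Completeness}

Suppose $\lambda$ satisfies a $1-\gamma$ fraction of the edges, and set
$g_{i,v}(x)=x_{\lambda(v)}$. With probability at least $1-k\gamma$ all the
$e_i$ are satisfied, and then $g_{i,v(e_i)}(x^{e_i})=x_{\lambda(u)}$ for every
$i$. The Yes case of Theorem~\ref{thm:test} gives $\Opt\ge1-2k\epsilon$.

\subsubsection{Soundness}

Suppose the game has value at most $\gamma$, and fix an assignment. Define odd
functions with values in $[-1,1]$ by
\[
h_{i,u}(x)=\E_{e\ni u}\bigl[g_{i,v(e)}(x^e)\bigr].
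\]
Their Fourier coefficients are
$\hat h_{i,u}(T)=\E_{e\ni u}[\hat g_{i,v(e)}(\pi_e(T))]$, so convexity gives
\begin{equation}\label{eq:convex}
W_j(h_{i,u})\le\E_{e\ni u}\bigl[W_{\pi_e(j)}(g_{i,v(e)})\bigr].
\end{equation}

Fix a layer $i$. Label each $u$ by a $j$ maximizing $W_j(h_{i,u})$. Label each
$v$ at random, choosing $j$ with probability $W_j(g_{i,v})$; these numbers sum
to $1$ because $g_{i,v}$ is odd and Boolean. By \eqref{eq:convex}, the expected
fraction of satisfied edges is at least $\E_u[\tau(h_{i,u})]$. Therefore
$\E_u[\tau(h_{i,u})]\le\gamma$ for every $i$.

The edges $e_i$ are independent given $u$, and $P$ is multilinear. So by the No
case of Theorem~\ref{thm:test}, the assignment has value
\[
\E_u\E_Z\bigl[P(h_{1,u}(Z_1),\dots,h_{k,u}(Z_k))\bigr]
\le p+O_k(\epsilon)+O_k(B_\epsilon)\,k\gamma\le p+O_k(\epsilon).
\]
This proves Theorem~\ref{thm:precise}(b), and with it
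Theorem~\ref{thm:main}.\qed

\end{document}
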